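# Optimal Exact Solvers for Hardware-Tailored Diagonalization Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Hardware-tailored (HT) circuits diagonalize commuting Pauli operators using only native two-qubit gates. The known solvers for constructing them either take exponential time or may miss solutions, even on a line of qubits. In this article, we give exact solvers and matching lower bounds. For $m$ operators on $n$ qubits, we find an HT circuit with the fewest CZ gates, or prove that none exists, in time $O(nm)$ on lines and on strips of fixed width. On every subgraph of the square lattice, including heavy-hex, the runtime is $O(nm)+2^{O(\sqrt{n-\rho})}n$, where $\rho$ is the number of independent operators. It is linear for stabilizer states and, with high probability, for random subsets of at least logarithmic size of any HT-diagonalizable group. The exponent is optimal under the exponential time hypothesis. On heavy-hex hardware, the problem is solvable in polynomial time for two operators and is NP-complete for three.

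## Introduction

Commuting Pauli operators can be measured together, which reduces the number of shots needed to estimate an expectation value [1]. On a device with limited connectivity, however, a generic diagonalization circuit requires many SWAP gates. Miller *et al.* [2] therefore introduced *hardware-tailored* (HT) circuits, in which a layer of single-qubit Clifford gates is followed by the uncomputation of a graph state on a subgraph of the connectivity graph. Their main result is a binary matrix equation for such circuits, together with solvers for it. For a device with $n$ qubits and $E$ couplers, their exhaustive algebraic solver examines up to $2^E4^n$ cases. Its polynomial-time restriction carries no guarantee of success.

Other connectivity-aware methods use greedy grouping rules [3, 4] or integer programming [5]. Polynomial-time algorithms decide local Clifford equivalence to a *given* graph state [6, 7] or to a CSS code [8]. They do not address the choice of a subgraph of the hardware, for which entire equivalence classes have been enumerated in small cases [9]. Recent NP-completeness results concern the cheapest implementation of a given Clifford unitary [10, 11]. To our knowledge, no subexponential exact solver for HT circuits has been given, even for a line, and the complexity of the problem has remained open.

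In this article, we determine this complexity for lines, trees, and the square and heavy-hex lattices. We first read the equation of Ref. [2] as a set of local constraints, to which standard dynamic programming applies. We then prove a rigidity property that removes the two-dimensional part of the search wherever the input locally determines a stabilizer group. Finally, we show that the remaining cost is unavoidable.

## Results

### Local Framework for HT Diagonalization Circuits

Let $P_1,\dots,P_m$ be commuting $n$-qubit Pauli operators, of which $\rho$ are independent. We ignore phases. The connectivity graph is denoted by $G$, and distances refer to $G$. An HT circuit consists of single-qubit Clifford gates $U_i$, a CZ gate on every edge of a subgraph $\Gamma=(\gamma_{ij})\subset G$, and a layer of Hadamard gates.

Up to Pauli gates, $U_i$ is specified by its *axes* $x_i=U_i^\dagger X_iU_i$ and $z_i=U_i^\dagger Z_iU_i$. These can be any two distinct elements of $\{X_i,Y_i,Z_i\}$. The circuit measures the independent commuting operators

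$$
g_i=x_i\prod_j z_j^{\gamma_{ij}},\qquad i=1,\dots,n, \tag{1}
$$

so it diagonalizes precisely the Pauli operators that commute with every $g_i$.

For a Pauli operator $Q$, let $\sigma(Q)\in\mathbb F_2^m$ record which of $P_1,\dots,P_m$ anticommute with $Q$. The circuit diagonalizes the input if and only if

$$
\sigma(x_i)=\sum_j\gamma_{ij}\,\sigma(z_j)\qquad\text{for all } i. \tag{2}
$$

This is the matrix equation of Ref. [2], read row by row. We call its solutions simply *solutions*.

Assign to each edge $ij$ of $G$ one of ten *states*: either "absent", or "present" together with a pair $(z_i,z_j)$. The constraint at qubit $i$ demands axes $(x_i,z_i)$ that agree with the states of all present edges at $i$ and satisfy Eq. (2) at $i$. It involves only the edges at $i$. An assignment of states comes from a solution exactly when all $n$ constraints hold. Dynamic programming then gives the following (see Methods).

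**Result 1.** *Let $G$ have bounded degree and treewidth $w$. A solution with the fewest CZ gates can be found, or ruled out, in time $O(nm)+2^{O(w)}n$. Given an ordering of the qubits in which at most $c$ edges leave any initial segment, time $O(nm+10^c n)$ suffices.*

On a line we have $c=1$, and the runtime is linear in the size of the input.

### A Conservation Law

For $\mathbf u,\mathbf v\in\mathbb F_2^m$, write $\mathbf u\wedge\mathbf v=\mathbf u\mathbf v^{\mathrm T}+\mathbf v\mathbf u^{\mathrm T}$. This matrix vanishes exactly when the two vectors are linearly dependent. Otherwise, it depends only on the plane they span, which is its column space. Define

$$
W_i=\operatorname{span}\{\sigma(X_i),\sigma(Z_i)\},\qquad \omega_i=\sigma(X_i)\wedge\sigma(Z_i).
$$

The matrix $\omega_i$ records which pairs of input operators anticommute on qubit $i$. It is the commutation matrix of Englbrecht, Kraft, and Kraus [12]. The input commutes if and only if $\sum_i\omega_i=0$. We call a qubit *idle* if $W_i=0$.

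A *flow* is a subgraph $\Gamma\subset G$ together with vectors $\mathbf k_i\in W_i$, nonzero unless $i$ is idle, such that $\mathbf k_i\wedge\mathbf k_j\neq0$ on every edge of $\Gamma$ and

$$
\sum_j\gamma_{ij}\,\mathbf k_i\wedge\mathbf k_j=\omega_i\qquad\text{for all } i. \tag{3}
$$

**Lemma 1.** *The graph of every flow is the graph of a solution. The graph of every solution contains the graph of a flow.*

*Proof.* Given a flow, put $\mathbf l_i=\sum_j\gamma_{ij}\mathbf k_j$, so that $\mathbf k_i\wedge\mathbf l_i=\omega_i$. We need axes with $\sigma(z_i)=\mathbf k_i$ and $\sigma(x_i)=\mathbf l_i$.

- If $\dim W_i=2$, then $\mathbf k_i,\mathbf l_i$ is a basis of $W_i$, so these axes exist.
- If $\dim W_i=1$, then $\mathbf l_i\in\{0,\mathbf k_i\}$. Two of $X_i,Y_i,Z_i$ are mapped by $\sigma$ to $\mathbf k_i$ and one to $0$, so they exist again.
- An idle qubit has no edges, and any axes will do.

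Conversely, given a solution, set $\mathbf k_i=\sigma(z_i)$. Taking the wedge product of Eq. (2) with $\mathbf k_i$ gives Eq. (3). Delete all edges with $\mathbf k_i\wedge\mathbf k_j=0$. A non-idle qubit with $\mathbf k_i=0$ is now isolated and has $\omega_i=0$, so we may replace $\mathbf k_i$ by any nonzero element of $W_i$. ∎

On a tree, this law makes the search over subgraphs unnecessary. For an edge $e$, let $\Omega_e$ be the sum of the $\omega_i$ on either side of $e$, and let $\Gamma^*$ consist of the edges with $\Omega_e\ne0$.

**Result 2.** *Let $G$ be a tree of arbitrary degree. If a solution exists, then one exists with graph $\Gamma^*$, and this can be decided in time $O(nm^2)$. No ancilla-free unitary circuit on $G$, Clifford or not, diagonalizes the input with fewer two-qubit gates.*

*Proof.* Summing Eq. (3) over one side of $e=ij$ gives $\gamma_{ij}\,\mathbf k_i\wedge\mathbf k_j=\Omega_e$. Conversely, these edge equations imply Eq. (3), because $\sum_{e\ni i}\Omega_e=\omega_i$. Every flow therefore has graph $\Gamma^*$. Each $\mathbf k_i$ has at most three candidate values, so the edge equations are solved by eliminating leaves.

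A circuit without a gate on $e$ is a tensor product across $e$. An invertible tensor product is diagonal only if both factors are. If such a circuit diagonalizes the input, the restrictions of the input to either side therefore commute, and $\Omega_e=0$. ∎

### Mathematical Results for Two-Dimensional Lattices

Now let $G$ be any subgraph of the square lattice. This includes the heavy-hex lattice and devices with defective couplers. Such graphs can have treewidth of order $\sqrt n$, but we can often do much better than Result 1 suggests.

A *local symmetry at $i$* is a Pauli operator $Q$ with $\sigma(Q)=0$ that is supported on $i$ and its neighbors. In every solution, $g_i$ is a local symmetry at $i$. We call $i$ *ambiguous* if a local symmetry at $i$ anticommutes with a local symmetry at some qubit. Let $a$ be the number of ambiguous qubits.

**Result 3.** *On every subgraph of the square lattice, a solution with the fewest CZ gates can be found, or ruled out, in time*

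$$
O(nm)+2^{O(\sqrt a)}\,n,\qquad\text{where } a\le\min\{n,\,26(n-\rho)\}. \tag{4}
$$

The solver has three steps.

- For each edge $e$, enumerate the assignments that satisfy the constraints at all qubits within distance 4 of $e$. Keep only the states of $e$ that occur, and reject if there are none.
- Fix every edge that has one state left. The other edges form a graph $H$.
- Reject if the treewidth of $H$ exceeds a threshold of order $\sqrt a+1$. Otherwise, run the dynamic program on $H$.

The rejection in the last step is justified by a rigidity property. If a solution exists, then away from the ambiguous qubits, $H$ consists only of ladders, chains of squares, and pendant edges. We defer the proof to the Methods.

Equation (4) is polynomial whenever $n-\rho=O(\log^2n)$. For $\rho=m=n$, it decides in time $O(n^2)$ whether a stabilizer state is local-Clifford equivalent to the graph state of *any* subgraph of $G$.

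It also covers typical small groups. Let $L$ be the group measured by an arbitrary HT circuit, and draw $P_1,\dots,P_m$ independently and uniformly from $L$. A Pauli operator outside $L$ commutes with all of them with probability $2^{-m}$. There are at most $4^5n$ candidates for local symmetries, and $a=0$ if all local symmetries lie in $L$. For

$$
m\ge\log_2(n/\varepsilon)+10, \tag{5}
$$

the solver therefore runs in time $O(nm)$ with probability at least $1-\varepsilon$.

### Optimality of the Runtime

The exponential time hypothesis (ETH) implies that 3-SAT with $N$ clauses cannot be solved in time $2^{o(N)}$ [13].

**Result 4.** *On rectangular patches of the heavy-hex lattice or the square lattice, deciding whether an HT circuit exists is NP-complete already for $m=3$. Under ETH, it cannot be decided in time $2^{o(\sqrt n)}$. On the heavy-hex lattice, the case $m\le2$ is solvable in polynomial time.*

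Since $a\le n$ and $n-\rho\le n$, ETH also excludes the runtimes $2^{o(\sqrt a)}\operatorname{poly}(n,m)$ and $2^{o(\sqrt{n-\rho})}\operatorname{poly}(n,m)$. The exponent in Eq. (4) is thus optimal up to a constant factor.

### Solver Overview

Table I compares the guarantees.

| Connectivity and input | Exhaustive solver of Ref. [2] | This article |
|---|---|---|
| Line or strip of fixed width | $2^{O(n)}$ | $O(nm)$ |
| Tree | $2^{O(n)}$ | $O(nm^2)$ |
| Square or heavy-hex, $\rho=n$ | $2^{O(n)}$ | $O(nm)$ |
| Square or heavy-hex, random input as in Eq. (5) | $2^{O(n)}$ | $O(nm)$ with probability $\ge1-\varepsilon$ |
| Square or heavy-hex, any input | $2^{O(n)}$ | $O(nm)+2^{O(\sqrt{n-\rho})}n$, optimal under ETH |

*Table I. Runtime bounds for exact solvers. Factors polynomial in $m$ are omitted in the middle column.*

## Discussion

We have shown that on square and heavy-hex devices, the cost of constructing an HT circuit is controlled by the number of ambiguous qubits. We have also shown that, unless $\mathrm P=\mathrm{NP}$, no choice of hyperparameters makes the restricted solvers of Ref. [2] both exact and polynomial on these devices.

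The results apply directly to Pauli grouping. On a line or a strip of fixed width, each group can store its local symmetries. Testing whether one more operator fits then costs $O(n)$, as does a test of qubitwise commutativity. Sorted Insertion [1] with an exact HT test therefore groups $M$ operators in time $O(M^2n)$, the same bound as for tensor product bases. In Results 1 and 3, the CZ count can also be replaced by any additive edge cost, such as the negative logarithm of the gate fidelity.

Our results are analytical, and we make no claim about shot reductions for particular Hamiltonians. The constants hidden in Result 3 are large and have not been optimized. For narrow devices, the sweep of Result 1 is the natural choice. We leave open whether two operators are tractable on the square lattice, and whether Eq. (4) extends to non-bipartite lattices.

## Methods

### Dynamic Programming

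For bounded degree, there are constantly many Pauli operators on each closed neighborhood. All local symmetries, and hence all constraint tables, can be listed in time $O(nm)$.

Given an ordering, process the qubits one at a time. For each assignment to the edges leaving the processed set, store the least cost of a valid completion inside that set. There are at most $10^c$ entries, and each has constantly many extensions to the next qubit. Backtracking recovers an optimal solution.

Given a tree decomposition of width $w$, replace every qubit in a bag by its incident edges. Each constraint then lies within a bag, each edge variable occupies a connected subtree, and the bags have size $O(w)$. The standard dynamic program [14] takes time $2^{O(w)}n$. Korhonen's algorithm [15] takes time $2^{O(w)}n$ to return a decomposition of width at most $2w+1$ or to certify that the treewidth exceeds $w$. This proves Result 1.

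### Technical Details on the Lattice Solver

Suppose that a solution with graph $\Gamma$ exists. We use three kinds of structure in $\Gamma$.

- A *leaf* is a vertex of degree one.
- A *twin* is a vertex of degree two on a unit square contained in $\Gamma$ whose opposite corner also has degree two.
- A *comb square* is a unit square $u,v,v',u'$ with $uv,vv',v'u'\in\Gamma$, where $u$ and $u'$ are leaves and every further edge of $\Gamma$ at $v$ or $v'$ is collinear with $vv'$. Its *teeth* are $uv$ and $u'v'$.

Let $H_\Gamma$ consist of the edges of $\Gamma$ at leaves and twins, together with all four sides of every comb square.

The role of leaves and twins in the local equivalence of graph states is well known [16, 17]. The next lemma shows that combs are the only other source of freedom here. It needs only a partial solution for comparison.

**Lemma 2.** *If an edge $e$ of $H$ has no ambiguous qubit within distance 3, then $e\in H_\Gamma$.*

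*Proof.* After a change of local bases, the given solution has axes $x_i=X_i$ and $z_i=Z_i$. Since $e\in H$, some assignment that is valid within distance 4 of $e$ gives $e$ a different state. Denote its graph by $\Gamma'$ and its axes by

$$
x_i'=X_i^{\alpha_i}Z_i^{\beta_i},\qquad z_i'=X_i^{p_i}Z_i^{q_i},\qquad \alpha_iq_i+\beta_ip_i=1.
$$

Necessarily $e\in\Gamma\cup\Gamma'$.

Let $i$ be within distance 3 of $e$. The operator $g_i'$ is a local symmetry at an unambiguous qubit, so it commutes with every $g_h$. This reads

$$
\beta_i\delta_{ih}+\gamma'_{ih}q_h=\alpha_i\gamma_{ih}+\sum_j\gamma'_{ij}p_j\gamma_{jh}.
$$

The lattice is bipartite, so this equation splits into

$$
\gamma'_{ih}q_h=\alpha_i\gamma_{ih}\qquad\text{for $h$ on the other sublattice,} \tag{6}
$$

$$
\sum_j\gamma'_{ij}p_j\gamma_{jh}=\beta_i\delta_{ih}\qquad\text{for $h$ on the same sublattice.} \tag{7}
$$

All qubits at which we use these equations lie within distance 3 of $e$.

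Put $\tau_i=\alpha_iq_i$. Applying Eq. (6) at both ends of an edge $ij\in\Gamma$ gives $\tau_i=\gamma'_{ij}q_iq_j=\tau_j$. For $ij\in\Gamma'$, it gives $\tau_i=\gamma_{ij}\alpha_i\alpha_j=\tau_j$. Thus $\tau$ is constant along $\Gamma\cup\Gamma'$, and there are two cases.

*Case 1: $\tau=1$ on $e$.* Here $\alpha=q=1$, and Eq. (6) shows that $\Gamma$ and $\Gamma'$ agree at the qubits concerned. The states of $e$ can then differ only if an endpoint $j$ has $p_j=1$. If $j$ is a leaf, we are done.

Otherwise, take two distinct $\Gamma$-neighbors $i,h$ of $j$. The vertex $j$ contributes $1$ to the sum in Eq. (7). Hence there is a second common neighbor $j'$ with $\gamma'_{ij'}=p_{j'}=\gamma_{j'h}=1$. In particular, $i,j,h$ are not collinear. Any three lattice neighbors of $j$ include an opposite pair, so $j$ has degree two.

Since $\tau_{j'}=p_{j'}=1$ and $\gamma_{ij'}=\gamma'_{ij'}=1$, the same argument shows that $j'$ has degree two. Therefore $j$ is a twin.

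*Case 2: $\tau=0$ on $e$.* Here $\beta=p=1$. Call an edge *shared* if it belongs to both graphs. Call a path $(i,j,h)$ with $h\ne i$ *mixed* if $ij\in\Gamma'$ and $jh\in\Gamma$. Equation (7) says that each qubit has an odd number of shared edges, and that the number of mixed paths from $i$ to $h$ is even.

A straight path is the only two-step path between its ends, so it cannot be mixed. Consequently, the collinear continuation of a shared edge belongs to neither graph. Each qubit therefore has at most two shared edges, hence exactly one. Its other edges in $\Gamma\cup\Gamma'$ are perpendicular to that one.

Let $vv'$ be an unshared edge of $\Gamma\cup\Gamma'$ that equals or touches $e$. Let $uv$ be the shared edge at $v$, and let $u'$ complete the unit square. Suppose $vv'\in\Gamma'$.

- The path $(v',v,u)$ is mixed, so $(v',u',u)$ is mixed too. This gives $v'u'\in\Gamma'$ and $u'u\in\Gamma$.
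- The path $(v,u,u')$ is now mixed, so $(v,v',u')$ is mixed too. This gives $v'u'\in\Gamma$.

For $vv'\in\Gamma$, the same argument applies with the paths reversed and the graphs exchanged. In both cases, $uv$ and $u'v'$ are shared. Of the other two sides, one lies only in $\Gamma$ and one only in $\Gamma'$.

Rename the corners so that $vv'\in\Gamma$ and $uu'\in\Gamma'$. No edge of $\Gamma$ continues $uu'$, as this would create a straight mixed path. Hence $u$ and $u'$ are leaves, and the square is a comb square.

It follows that $e$ is a side of a comb square, unless it is shared and touches no other edge of $\Gamma\cup\Gamma'$. In that case, its endpoints are leaves. ∎

**Lemma 3.** *The graph $H_\Gamma$ has treewidth at most two.*

*Proof.* A corner of a comb square is either a leaf or has a tooth as its only edge of $\Gamma$ along one lattice axis. It therefore lies on no four-cycle of $\Gamma$. For the same reason, two comb squares with a common vertex have a common tooth. Comb squares thus join into straight ladders. Every other edge of $H_\Gamma$ that touches such a ladder ends in a leaf outside all comb squares, so it is pendant.

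In any other component, deleting the leaves gives a single vertex or a union of unit squares, each with two opposite twins. Every side of such a square has an endpoint of degree two, so distinct squares are edge-disjoint. A square can meet other squares only at its two remaining corners, and each corner lies on at most two squares. The squares therefore form a chain or a ring.

Ladders, chains, and rings of squares have treewidth at most two. Attaching pendant edges preserves this bound. ∎

### Runtime Analysis

We first bound $a$. On the Pauli operators that commute with the input, the commutation form has rank $2(n-\rho)$. We can therefore choose at most $2(n-\rho)$ local symmetries that span the group generated by all local symmetries, modulo its radical.

An ambiguous qubit has a local symmetry outside this radical, which must anticommute with one of the chosen operators. Their supports overlap, so the qubits at which they are based are within distance 2. A ball of radius 2 has at most 13 sites. Hence $a\le26(n-\rho)$.

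Given the tables, finding the ambiguous qubits and performing the first two steps takes constant time per qubit. These steps remove no solution.

Let $D$ be the set of qubits within distance 3 of an ambiguous qubit, so that $|D|\le25a$. If a solution exists, Lemmas 2 and 3 show that $H-D$ has treewidth at most two.

We finish with the usual bidimensionality argument [18]. Set $\ell=15\lceil\sqrt a\rceil+3$. An $\ell\times\ell$ grid minor of $H$ would contain more than $25a$ disjoint $3\times3$ grid minors. One of them would avoid $D$, which is impossible because it has treewidth three. A planar graph without an $\ell\times\ell$ grid minor has treewidth less than $6\ell$ [19].

The solver may therefore reject if Korhonen's algorithm certifies a treewidth above $6\ell$. Otherwise, the dynamic program finds an optimal solution, or finds that there is none, in time $2^{O(\ell)}n$. This proves Result 3.

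### Hardness for Three Operators

Equation (2) can be checked efficiently, so the problem is in NP. We reduce from positive 1-in-3-SAT, in which each of $N$ clauses lists three variables and exactly one entry must be true. This problem is NP-complete [20]. The standard reduction from 3-SAT has linear size, so ETH excludes time $2^{o(N)}$.

*A network of typed wires.* Each wire carries a bit and has a type $t\in\{1,2,3\}$. We use three kinds of node, each with three wires.

- EQ joins wires of three different types and requires equal bits.
- XOR joins wires of one type and requires even parity.
- ONE joins wires of one type and requires exactly one bit to be 1.

For every clause, take three ONE nodes, one of each type. For a variable with $d$ occurrences, take a ring of $3d$ EQ nodes whose ring wires have types $1,2,3,1,2,3,\dots$. This leaves $d$ outgoing wires of each type. For each occurrence, connect one wire of each type to the corresponding ONE node. The network has size $O(N)$ and is satisfiable exactly when the formula is.

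*Removing crossings.* Place the nodes in a row and give each wire its own horizontal track. This draws the network in an $O(N)\times O(N)$ square grid.

To remove crossings, we adapt the XOR crossover of Ref. [21]. Suppose that a bit $\xi$ of type 1 crosses a bit $\eta$ of type 2. Replace the crossing by the following planar gadget, in which the numbers are wire types:

```
 ξ --1-- EQ --3-- XOR --3-- EQ --2-- η
          |        |         |
          2        3         1
          |        |         |
 η --2-- XOR --2-- EQ --1-- XOR --1-- ξ
```

The middle vertical wire carries $\xi+\eta$. The gadget therefore enforces exactly that diagonally opposite terminals are equal. Permuting the types handles any two distinct types. If two wires have equal type, split one of them at an EQ node into the other two types, cross both, and rejoin them at a second EQ node.

After refining the grid by a constant factor, we obtain a drawing without crossings in which every wire has at least three interior grid points.

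*Embedding in the hardware.* Draw the hexagonal lattice as a brick wall. Contracting every second horizontal edge gives the square lattice. Our drawing has maximum degree three, so undoing the contractions turns it into a subdivision of the network inside the hexagonal lattice.

The heavy-hex lattice has an additional qubit on each hexagonal edge. Keeping this qubit only on the edges in use gives an *induced* subdivision, in a patch with $n=O(N^2)$ qubits. Finally, the brick wall scaled by two exhibits the heavy-hex lattice as an induced subgraph of the square lattice. One construction thus serves both.

*The Pauli operators.* Let $\mathbf b_0,\mathbf b_1,\mathbf b_2$ be a basis of $\mathbb F_2^3$, and set

$$
\mathbf b_3=\mathbf b_1+\mathbf b_2,\qquad \Pi_t=\operatorname{span}\{\mathbf b_0,\mathbf b_t\},\qquad \pi_t=\mathbf b_0\wedge\mathbf b_t.
$$

The only nontrivial linear relation among the $\pi_t$ is $\pi_1+\pi_2+\pi_3=0$. Any two distinct nonzero vectors in $\Pi_t$ have wedge product $\pi_t$.

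The vectors $\sigma(X_i),\sigma(Z_i)\in\mathbb F_2^3$ can be prescribed freely, and they determine $P_1,P_2,P_3$. We choose them to span the following spaces.

- At EQ and XOR nodes, $W_i=\operatorname{span}\{\mathbf b_0\}$.
- At ONE nodes of type $t$, $W_i=\Pi_t$.
- Inside a wire of type $t$, $W_i$ is spanned by one nonzero vector of $\Pi_t$, called its label.
- All other qubits are idle.

We require that consecutive labels differ, that labels next to EQ and XOR nodes differ from $\mathbf b_0$, and that the three labels next to a ONE node are distinct. This is possible because each wire has at least three interior qubits and three available labels. The operators commute, since $\sum_i\omega_i=N(\pi_1+\pi_2+\pi_3)=0$.

*Correctness.* A flow avoids idle qubits, so it uses only edges of the network. Each used edge on a wire of type $t$ contributes $\pi_t$ to Eq. (3). Interior qubits have $\omega_i=0$, so a wire is used either entirely or not at all. This defines its bit.

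At an EQ node, Eq. (3) forces all three bits to agree. At an XOR node, it forces even parity. At a ONE node, it forces odd parity. There the three wires cannot all be used, because $\mathbf k_i$ equals one of the three neighboring labels. Every flow therefore satisfies the network.

Conversely, take a satisfying assignment and use the wires with bit 1. At each ONE node, choose $\mathbf k_i$ different from the label on its used wire. All other vectors are forced, and the result is a flow.

By Lemma 1, an HT circuit exists exactly when the formula is satisfiable. Since $n=O(N^2)$, both lower bounds in Result 4 follow.

### Two Operators on the Heavy-Hex Lattice

The case $m=1$ is trivial. For $m=2$, all nonzero wedge products coincide, and we regard the three nonzero vectors as colors. Qubits with $\dim W_i=1$ have a *fixed* color, and qubits with $\dim W_i=2$ have a *free* color. Delete the idle qubits and all edges between equal fixed colors.

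A flow is now a properly colored subgraph with even degree at the fixed qubits and odd degree at the free qubits. Prescribe the following allowed degrees:

- $\{0,2\}$ at fixed qubits;
- $\{1\}$ at free qubits whose three neighbors have three different fixed colors;
- $\{1,3\}$ at all other free qubits.

Every flow obeys these conditions. Conversely, take a subgraph that obeys them. Its free qubits of degree three are pairwise nonadjacent, because the heavy-hex lattice has no adjacent vertices of degree three. Color each of them differently from its fixed neighbors. The remaining free qubits have degree one and can be colored greedily. The result is a flow.

A subgraph with prescribed degree sets can be found in polynomial time if no set skips two consecutive values between its minimum and maximum [22]. Our sets meet this condition, which completes the proof of Result 4.
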